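# Exact Bounds on the Critical Exponents of the Synchronization Transition in Delayed Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the synchronization transition of systems with delayed feedback, starting from the multiplicative-noise equation for the synchronization error. In the space-time representation we construct an explicit stationary process that bounds the error from above. We prove that, for every delay, the mean error is at most $C(\epsilon^{3/2}+1/\theta)$, where $\epsilon$ is the distance to the exact long-delay threshold and $\theta$ counts delay intervals. The order-parameter exponents therefore obey $\delta\ge1$ and $\beta\ge3/2$. These inequalities hold for a broad class of saturation mechanisms. The only earlier bound known to us is the scaling argument $\beta>1$.

---

Two copies of a chaotic system lock onto a common trajectory once their coupling exceeds a critical value $\kappa_c$. With many degrees of freedom this is a nonequilibrium phase transition. The stationary error vanishes as $(\kappa_c-\kappa)^\beta$, and at threshold the error decays in time with an exponent $\delta$. For extended systems with smooth dynamics, the logarithm of the error behaves as a Kardar-Parisi-Zhang interface pressed against a wall, which defines the bounded KPZ (BKPZ) class [1]. Szendro and López [2] gave numerical evidence that delayed systems belong to the same class, with $\delta\approx1.15$ and $\beta\approx1.47$.

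Unlike the bulk exponents, $\delta$ and $\beta$ are not inherited from the free KPZ equation. The most precise simulations, made on a wetting model, give $\delta=1.184(10)$ and, through $\beta=3\delta/2$, $\beta=1.776(15)$ [3]. They disfavor the conjecture $\delta=7/6$ [4]. Off-critical simulations give $\beta=1.67(5)$ [5]. On the analytical side, Tu, Grinstein and Muñoz [6] argued from KPZ scaling that $\beta>1$, which corresponds to $\delta>2/3$. We know of no stronger bound, heuristic or rigorous.

In this Letter we prove $\delta\ge1$ and $\beta\ge3/2$ for the Langevin equation of the synchronization error in a delayed system. The proof assumes no scaling hypothesis, and its estimates are uniform in the delay. We first compare the delayed system with an open chain of independently driven units. We then find a stationary random signal that one unit of the chain can only lower.

Linear delay equations with multiplicative noise reproduce the Lyapunov scaling of chaotic delayed systems [7] and show KPZ fluctuations [8]. Adding a saturating term gives the delayed form of the BKPZ equation,

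$$dw=\left[b\,w_\tau-\kappa w-w^{1+q}\right]dt+w\circ dB ,\tag{1}$$

where $w_\tau=w(t-\tau)$, $q>0$, $B$ is a standard Brownian motion, and $\circ$ is the Stratonovich product. The constant $\kappa$ includes both coupling and damping. We assume $\kappa>1/2$, so that the mean of the linear undelayed equation decays.

The pair $(b,\kappa)$ ranges over a compact subset of $\{b>0,\ \kappa>1/2\}$. The initial history is continuous, with $0<w\le M$ and $M\ge\max(1,b)$. Constants $C,c>0$ may depend on this set, on $M$, and on the fixed powers appearing in each statement, but never on $\tau$, $t$ or $\epsilon$. With $\Psi=\Gamma'/\Gamma$, define

$$\epsilon=\ln b-\Psi(\kappa),\qquad \theta=\frac{t}{\tau+1},\qquad \Lambda=\max(\epsilon,0)^{3/2}+\frac1\theta .$$

The expression for $\epsilon$ comes from the free energy of the O'Connell-Yor polymer [9,10]. A similar digamma formula appears in Ref. [7] as a lower bound on the Lyapunov exponent. Our results are the following.

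**(A)** *For $q=1$, all $\tau,t>0$ and all $h\ge0$,*

$$\langle w(t)\rangle\le C\Lambda,\qquad \Pr\left[w(t)\ge e^{-h}\right]\le C(1+h)^3\Lambda .\tag{2}$$

**(B)** *Let $w$ be any continuous adapted process, of either sign, satisfying $dw=(G-\kappa w)\,dt+w\circ dB$ with $G\,\mathrm{sgn}\,w\le b|w_\tau|$. Suppose that $\langle\sup_{t\le s\le t+1}|w(s)|^p\rangle\le M$ for some $p>0$ and all $t\ge0$. Then for every $\sigma>0$, whenever $\Lambda\le1/2$,*

$$\left\langle\min(|w(t)|^\sigma,1)\right\rangle\le C\Lambda\ln^3(1/\Lambda).\tag{3}$$

*For Eq. (1) with any $q$, moreover, $\langle w(t)^q\rangle\le C\Lambda^{1-\zeta}$ for every fixed $\zeta\in(0,1)$.*

**(C)** *For Eq. (1) with small $\epsilon>0$ and $\tau\ge C\epsilon^{-3/2}$,*

$$\liminf_{T\to\infty}\frac1T\int_0^T\langle w^q\rangle\,dt\ge\frac{c\,\epsilon^2}{\ln^{1/3}(1/\epsilon)} .\tag{4}$$

Statements (A) and (B) are the main result. Statement (C) certifies that $\Psi(\kappa_c)=\ln b$ is the true long-delay threshold, so that they are bounds on critical exponents. Since $\epsilon$ vanishes linearly at $\kappa_c$, we obtain

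$$\delta\ge1,\qquad 3/2\le\beta\le2 .$$

Should pure power laws fail, these inequalities apply to all limit points of the corresponding ratios of logarithms.

Throughout we use the fact that writing $w=e^{B}z$ turns such equations into ordinary differential equations for $z$. The comparison principle then holds path by path: a larger input, initial value or drift gives a larger solution.

We begin with the space-time representation, in which successive delay intervals are stacked as lines [11]. Consider lines $j=1,\dots,N$ with starting times $\alpha_j$. Set $w_0\equiv M$ and $w_j(t)=M$ for $t\le\alpha_j$, and for $t>\alpha_j$ let

$$dw_j=\left[b\,w_{j-1}(t-\tau)-\kappa w_j-w_j^2\right]dt+w_j\circ dB_j .\tag{5}$$

If all $\alpha_j=0$ and all $B_j=B$, then $w_j$ coincides up to time $j\tau$ with the solution of Eq. (1) for $q=1$ and history $M$. The delayed system is thus a chain with *equal* noises. We claim that for every nonnegative, increasing, concave $g$, and any starting times,

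$$\langle g(w_N(t))\rangle_{\rm equal}\le\langle g(w_N(t))\rangle_{\rm independent}.\tag{6}$$

By approximation we may take $g$ smooth and bounded. Solutions depend continuously on the noise in the uniform norm, so we may also replace each $B_j$ by a step function on a fine common grid. Between grid times the evolution is then noise-free. At a grid time, line $j$ is multiplied by a positive random number $m_j$, provided it has started.

Fix one grid time and the multipliers at all other grid times, and write $H(m_1,\dots,m_N)=g(w_N(t))$. The derivatives $\partial_jw_i=\partial w_i/\partial m_j$ solve the linearization of Eq. (5), which preserves positivity, so they are nonnegative. The second derivatives $\partial_j\partial_lw_i$ solve the same linear system with zero data and source $-2\,\partial_jw_i\,\partial_lw_i\le0$. Hence $\partial_j\partial_lH\le0$.

It follows that $K(m,m')=H(m,\dots,m,m')$ obeys

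$$K(m,m)+K(m',m')\le K(m,m')+K(m',m).$$

Averaging over independent copies $m,m'$ shows that making the last multiplier independent cannot decrease $\langle H\rangle$, an instance of Lorentz's inequality [12]. Repeating this for each line and each grid time proves Eq. (6).

Next we construct the stationary signal. For large $L$ let

$$V(x)=2e^{x}+(2\kappa-1)e^{-x-L}+e^{-2x-2L},\qquad \tilde V(y)=V(-L-y),$$

$$Q(y,x)=\exp\left[\kappa(x-y)-e^{x-y}-e^{y}-e^{-x-L}\right].$$

The potential $V$ is a soft box occupying $[-L,0]$. Direct differentiation gives

$$\frac{\partial_y^2Q}{Q}+V(x)=\frac{\partial_x^2Q}{Q}+\tilde V(y).\tag{7}$$

Indeed, with $u=e^{x-y}$, both sides equal

$$(u-\kappa)^2-u+(2\kappa-1)(e^y+e^{-x-L})+e^{2y}+e^{-2x-2L}.$$

Kernels of this kind are known for Toda chains with boundary terms [13] and have been used to relate diffusion processes [14]. Here we use one to derive an inequality, in the spirit of the Holley-Liggett trial measure for the contact process [15].

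Let $\psi>0$ be the ground state, $-\psi''+V\psi=k^2\psi$, normalized so that its maximum is $\psi(x_*)=1$. The trial function $\sin(\pi x/L)$ on $[-L,0]$ gives $k\le C/L$. Since $V$ is convex, $\psi$ is concave on one interval and convex outside it, so $\psi'$ changes sign only at $x_*$. From $(\psi'^2+k^2\psi^2)'=2V\psi\psi'$ we get $\psi'^2+k^2\psi^2\le k^2$. Therefore

$$|\psi'|\le k,\qquad \psi(x)\ge\cos k(x-x_*)\quad\text{for } k|x-x_*|\le\pi/2 .\tag{8}$$

On a half-line where $V-k^2\ge\lambda^2$, one has $|\psi'|\ge\lambda\psi$, with $\psi$ decreasing outwards. On a right half-line, for instance, $f=\psi'+\lambda\psi$ is bounded and satisfies $f'\ge\lambda f$, which forces $f\le0$.

Taking $\lambda=1$ on $x\ge0$ and on $x\le-L-1$ gives $\psi(0)\le k$ and $\psi(-L-1)\le k$. By Eq. (8), $x_*$ lies between these two points, at distance at least $1/k$ from each. Thus $c/L\le k\le C/L$, and $x_*$ is at distance at least $cL$ from both walls.

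We also have $\psi(x)\le k(1+|x|)$ for $x\le0$, $\psi(x)\le ke^{-x}$ for $x\ge0$, and $\int\psi^2\ge\pi/(2k)$. Let $X$ be the stationary diffusion with unit noise and drift $\psi'/\psi$, whose one-point density is proportional to $\psi^2$. Then

$$\langle e^X\rangle\le \frac{C}{L^{3}},\qquad \langle\min(e^{X+h},1)\rangle\le \frac{C(1+h)^3}{L^{3}},\qquad \Pr[X<-2L]\le e^{-e^{L/2}} .\tag{9}$$

The last bound uses $\lambda=e^{L/2}/2$ on $x\le-3L/2$.

We now feed $e^X$ into one line of the chain, driven by an independent noise. The logarithm $Y$ of the output obeys

$$dY=\left(e^{X-Y}-\kappa-e^Y\right)ds+dB=\partial_y\ln Q(Y,X)\,ds+dB .\tag{10}$$

Put $\varphi(y)=\int Q(y,x)\psi(x)\,dx$. It is positive and decays faster than exponentially at both ends. Equation (7) and integration by parts give $-\varphi''+\tilde V\varphi=k^2\varphi$. Thus $\varphi$ is the ground state of the mirrored box, $\varphi(y)\propto\psi(-L-y)$.

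Choose $(X_0,Y_0)$ with density proportional to $\psi(x)Q(y,x)\varphi(y)$. Its $y$-marginal is proportional to $\varphi^2$. Its $x$-marginal is proportional to $\psi^2$, as required, because $Q(y,x)=Q(-L-x,-L-y)$.

With this choice, $Y$ is the stationary diffusion with drift $\varphi'/\varphi$. This is a version of the Burke property of Ref. [9], and it follows by time reversal. By Girsanov's theorem and Itô's formula, the law of $(X,Y)$ on $[0,S]$, relative to planar Brownian motion started from Lebesgue measure, has density proportional to

$$\varphi(Y_0)\,Q(Y_0,X_0)\,\psi(X_S)\exp\left\{\int\partial_y\ln Q\circ dY-\frac12\int\Big(V-k^2+\frac{\partial_y^2Q}{Q}\Big)ds\right\}.$$

The chain rule for $\ln Q$ and Eq. (7) turn this into

$$\varphi(Y_0)\,Q(Y_S,X_S)\,\psi(X_S)\exp\left\{-\int\partial_x\ln Q\circ dX-\frac12\int\Big(\tilde V-k^2+\frac{\partial_x^2Q}{Q}\Big)ds\right\}.$$

Time reversal preserves the reference measure and changes the sign of Stratonovich integrals. The second expression therefore describes a reversed pair in which $X$ has drift $\partial_x\ln Q$, while $Y$ is autonomous, with drift $\varphi'/\varphi$ and initial density proportional to $\varphi^2$. All the drifts point inwards at infinity, so neither system explodes and Girsanov's theorem applies. A stationary one-dimensional diffusion of this form is reversible, which proves the assertion.

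The central step is to show that the output lies below the input, even after amplification by slightly more than the critical gain $e^{\Psi(\kappa)}$. Let

$$\gamma=|\Psi''(\kappa)|/12,\qquad \ell=\Psi(\kappa)+\gamma k^2 .$$

We claim that for large $L$

$$\frac{\varphi'(y)}{\varphi(y)}\le\frac{\psi'(y+\ell)}{\psi(y+\ell)}\qquad\text{for all } y .\tag{11}$$

Consider the Wronskian $R(y)=\varphi(y)\psi'(y+\ell)-\varphi'(y)\psi(y+\ell)$. It vanishes at $\pm\infty$, and by the mirror symmetry it is even about $y_0=-(L+\ell)/2$. With $A=e^y$ and $\tilde A=e^{-L-\ell-y}$,

$$R'(y)=(\tilde A-A)\left(\tilde A+A+2\kappa-1-2e^{\ell}\right)\varphi(y)\,\psi(y+\ell).$$

For $y<y_0$ the first factor is positive, and the second decreases from $+\infty$. So $R$ first increases and then possibly decreases on this half-line. It is therefore enough to show that $R(y_0)=-2\varphi'(y_0)\psi(y_0+\ell)\ge0$.

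The maximum of $\varphi$ is at $y_*=-L-x_*$, so we need $y_*\le y_0$. This is the same as $y_*\le x_*-\ell$, and it holds if $\varphi'(x_*-\ell)<0$. To evaluate this derivative, write

$$\varphi(y)=\int e^{\kappa u-e^u}\exp\left(-e^y-e^{-L-y-u}\right)\psi(y+u)\,du .$$

Take $y=x_*-\ell$ and $|u|\le c'L$, with $c'$ small. There $V(y+u)$ is exponentially small in $L$, so variation of constants gives $\psi'(y+u)=-k\sin k(u-\ell)+O(e^{-cL})$. In the same range the middle factor equals $1+O(e^{-cL})$ and its $y$-derivative is $O(e^{-cL})$. The range $|u|>c'L$ contributes $O(e^{-cL})$, since this factor, $\psi$ and their derivatives are bounded. Hence

$$\varphi'(x_*-\ell)=-k\,\mathrm{Im}\left[e^{-ik\ell}\,\Gamma(\kappa+ik)\right]+O(e^{-cL}).$$

Because $\Psi''<0$, we have $\arg\Gamma(\kappa+ik)=k\Psi(\kappa)+2\gamma k^3+O(k^5)$. The right side is thus $-\Gamma(\kappa)\gamma k^4[1+o(1)]<0$, which proves Eq. (11).

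Equation (11) says that $\varphi(y)/\psi(y+\ell)$ is nonincreasing, so the one-point law of $Y+\ell$ lies stochastically below that of $X$. It also orders the two drifts. Couple the initial values in order, and drive a new copy $X'$ of $X$ with the Brownian motion that drives $Y$ in its own filtration. The comparison theorem then gives $Y+\ell\le X'$ at all times.

We can now iterate. Given independent noises $B_1,B_2,\dots$, we obtain processes $X^0,Y^1,X^1,Y^2,\dots$ with three properties:

- each $X^j$ is a copy of $X$, independent of $B_{j+1},B_{j+2},\dots$;
- $Y^j$ solves Eq. (10) with input $X^{j-1}$ and noise $B_j$;
- $Y^j+\ell\le X^j$.

These processes control a finite block of the chain. For $1\le j\le n$ and $0\le s\le S$, with independent noises, let

$$dW_j=\left(bW_{j-1}-\kappa W_j-W_j^2\right)ds+W_j\circ dB_j,\qquad W_0\equiv M,\quad W_j(0)=M .\tag{12}$$

Set $\eta=\gamma k^2/2$ and suppose that $\epsilon\le\eta$, so that $b\le e^{\ell-\eta}$. Choose

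$$n=1+\lceil3L/\eta\rceil,\qquad \rho_j=\max\left(1,e^{3L-(j-1)\eta}\right).$$

Then $n$ is of order $L^3$ and $\rho_n=1$. Let $r_j$ solve Eq. (12) without the quadratic term, with $r_j(0)=M$ and bottom input $r_0=M\,\mathbf 1\{X^0<-2L\}$. We show by induction that

$$W_j\le\rho_je^{Y^j}+r_j\qquad(1\le j\le n).\tag{13}$$

The input to line $j$ satisfies $bW_{j-1}\le\rho_je^{X^{j-1}}+br_{j-1}$. For $j=1$ this holds once $e^L\ge bM$. For $j>1$ it follows from Eq. (13) for line $j-1$, since $be^{Y^{j-1}}\le e^{-\eta}e^{X^{j-1}}$ and $e^{-\eta}\rho_{j-1}\le\rho_j$. Also $\rho_je^{2Y^j}\le(\rho_je^{Y^j}+r_j)^2$, because $\rho_j\ge1$. The right side of Eq. (13) is therefore a supersolution with a larger initial value, which completes the induction.

The remainder is negligible. With $\mu=\kappa-1/2$, its means obey $d\langle r_j\rangle/ds=b\langle r_{j-1}\rangle-\mu\langle r_j\rangle$. Comparison gives

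$$\langle r_j(s)\rangle\le M\max(1,2b/\mu)^j\left(e^{-\mu s/2}+\Pr[X<-2L]\right).$$

For $S$ a sufficiently large multiple of $n$, Eq. (9) yields $\langle r_n(S)\rangle\le e^{-2L}$. Moreover, $W_n(S)\le e^{X^n(S)-\ell}+r_n(S)$.

We conclude that there are constants $L_0,c_0,C_0$ with the following property. If $L\ge L_0$ and $\epsilon\le c_0L^{-2}$, then for some $n,S\le C_0L^3$,

$$\langle W_n(S)\rangle\le CL^{-3},\qquad \langle\min(e^hW_n(S),1)\rangle\le C(1+h)^3L^{-3}.\tag{14}$$

In the second bound we may assume $h\le L$, since it is trivial otherwise.

We return to the delayed system and prove (A). By comparison, take the history equal to $M$. Use Eq. (5) with $\alpha_j=0$ and $N$ large, and pass to independent noises by Eq. (6). Itô's formula gives $d\langle w_j\rangle/dt\le b\langle w_{j-1}(t-\tau)\rangle-\langle w_j\rangle^2$, so $\langle w_j\rangle\le M$ for all $j$. This settles (A) when $\Lambda$ is bounded away from zero.

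Otherwise put $L=c_1\Lambda^{-1/3}$, with $c_1$ so small that $\epsilon\le c_0L^{-2}/2$ and $n\tau+S\le t$. Define

$$t_j=t-S-(n-j)\tau\ge0,\qquad 0\le j\le n .\tag{15}$$

The functions $w_{N-n+j}(t_j+s)$ solve the block equations (12), but with random boundary data. These data have means at most $M$ and are independent of the noise increments inside the block.

Average the solution over the boundary data, keeping the block noise fixed. Since the square is convex, the average is a subsolution with boundary data at most $M$, so it lies below $W_j$. Jensen's inequality now gives

$$\langle g(w(t))\rangle\le\langle g(W_n(S))\rangle .$$

Taking $g(w)=w$ and $g(w)=\min(e^hw,1)$ in Eq. (14) proves Eq. (2).

To prove (B), we may again assume $\Lambda$ small and use the same $L$. Take the block dimensions corresponding to the parameter $\kappa-L^{-3}$. The intervals $[t_j,t_j+S]$ of Eq. (15) are covered by $CL^6$ unit intervals. By Markov's inequality, $|w|\le L^{9/p}$ on all of them, except on an event of probability $CL^{-3}$.

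Outside that event, $\hat w=L^{-3-9/p}|w|$ satisfies $\hat w^2\le L^{-3}\hat w$ on these intervals. The hypothesis on $G$ makes $\hat w$ a subsolution of the linear equation. It is therefore a subsolution of Eq. (5) with $N=n$, $\alpha_j=t_j$, equal noises, and $\kappa$ replaced by $\kappa-L^{-3}$. Its boundary data are below $M$.

The change in $\kappa$ raises $\epsilon$ by only $O(L^{-3})$, so Eqs. (6) and (14) apply. They give

$$\Pr\left[|w(t)|\ge e^{-h}\right]\le C(h+\ln L)^3L^{-3}.$$

Integration against $\sigma e^{-\sigma h}\,dh$ proves Eq. (3).

Equation (1) meets the hypotheses of (B), after enlarging $M$. For $p\ge1$, the Itô, Young and Jensen inequalities give

$$\frac{d}{dt}\langle w^p\rangle\le C\left(\langle w^p\rangle+\langle w_\tau^p\rangle\right)-p\langle w^p\rangle^{1+q/p}.$$

All moments are thus bounded uniformly in $t$ and $\tau$. On $[t,t+1]$ we have

$$w\le\Xi\left[w(t)+b\int_t^{t+1}w_\tau\,ds\right],\qquad \Xi=\sup_{t\le s\le s'\le t+1}e^{B(s')-B(s)},$$

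and $\Xi$ has all moments. Finally, for any $K\ge1$ and $p>q$,

$$\langle w^q\rangle\le K^q\langle\min(w^q,1)\rangle+K^{q-p}\langle w^p\rangle .$$

Choosing $K^q=\Lambda^{-\zeta/2}$ and $p$ large gives the last assertion of (B).

It remains to check (C), for which we use two published estimates. Set $S=n\Psi'(\kappa)$, and for independent noises let

$$Z=\int_{0<s_1<\dots<s_{n-1}<S}\exp\sum_{j=1}^n\left[B_j(s_j)-B_j(s_{j-1})\right]ds_1\cdots ds_{n-1},$$

with $s_0=0$ and $s_n=S$. Let $\mathcal P$ be the corresponding Gibbs measure on staircase paths. The first estimate is [16]

$$\left\langle[\ln Z-\kappa S+n\Psi(\kappa)]^2\right\rangle\le Cn^{2/3}.$$

The second [17] holds for $1\le x\le n^{1/3}$. Outside an event of probability $Ce^{-cx^3}$, $\mathcal P$ gives weight at most $e^{-cx^2n^{1/3}}$ to paths that stray farther than $xn^{2/3}$ from the segment joining their endpoints.

Take $n=\lceil C_1\epsilon^{-3/2}\rceil$ and $\tau\ge S$. The increments of $B$ on the intervals $t+(j-1)\tau+[0,S]$ then supply $n$ independent noises. Put $T_0=(n-1)\tau+S$. Iterating the variation-of-constants formula for Eq. (1), dropping positive terms and applying Jensen's inequality gives

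$$\ln w(t+T_0)\ge\ln w(t)+(n-1)\ln b-\kappa S+\ln Z-\mathcal P\Big[\int_{\rm path}w^q\,ds\Big].$$

Let $D=C_2n^{2/3}\ln^{1/3}n$, with $C_2$ large. The $\mathcal P$-weight of paths straying farther than $D$ has root mean square at most $Cn^{-2}$. Since $\langle w^{2q}\rangle\le C$, these paths contribute $O(1)$ to the mean of the last term. Every other path occupies line $j$ only within a fixed interval $I_j$ of length $CD$. For large $C_1$, therefore,

$$\sum_{j=1}^n\int_{I_j}\langle w^q(t+(j-1)\tau+s)\rangle\,ds\ge\frac{n\epsilon}{2}-\langle\ln w(t+T_0)\rangle+\langle\ln w(t)\rangle .$$

Average over $t\in[0,T]$. The logarithmic terms telescope. The mean $\langle\ln w\rangle$ is bounded above for all times, and it is bounded below on $[0,T_0]$ because $\ln w(t)\ge\ln w(0)+B(t)-\kappa t-\int_0^tw^q\,ds$. The lower limit of the time average of $\langle w^q\rangle$ is thus at least $c\epsilon/D$, which is Eq. (4).

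We can now compare with the numerical literature. The values $\delta=1.184(10)$ and $\beta=1.776(15)$ [3], and $\beta=1.67(5)$ [5], all satisfy our inequalities. The central value $\beta=1.47$ of Ref. [2] falls just below the bound. If the systems simulated there share the exponents of Eq. (1), as universality asserts, that value cannot be the asymptotic one.

The powers have a simple origin. A profile confined to a box of width $L$ is near the wall with probability of order $L^{-3}$, and such a box can absorb an excess growth rate of order $L^{-2}$. In particular, Eq. (2) shows that the typical error at threshold is at most $\exp(-c\,\theta^{1/3})$, so the mean is carried by rare bursts.

Statement (B) also covers the drive-response equations of Ref. [2] when the coupling fluctuates,

$$\dot u=-au+F(u_\tau),\qquad \dot v=-av+F(v_\tau)+(\kappa-a-\dot B)(u-v).$$

Here $F$ may be any bounded function with Lipschitz constant $b$, including the Mackey-Glass and Ikeda nonlinearities. For $w=u-v$ we have $G=F(u_\tau)-F(v_\tau)$. This is bounded, so the moment condition with $p=1$ follows from variation of constants and $\kappa>1/2$. For these systems $\epsilon\le0$ is a sufficient condition for synchronization in probability, at the rate (3), but it need not be their threshold.

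In conclusion, we have proved that the synchronization transition of the delayed BKPZ equation has $\delta\ge1$ and $\beta\ge3/2$, improving on the heuristic bounds $\delta>2/3$ and $\beta>1$. The estimates hold for every delay and, up to arbitrarily small corrections to the powers, for every saturation exponent $q$. Two questions remain open. We have not determined the exact values of $\delta$ and $\beta$. Nor have we derived Eq. (1) from deterministic chaotic dynamics, where the evidence for BKPZ behavior remains numerical.

---

[1] V. Ahlers and A. Pikovsky, Phys. Rev. Lett. **88**, 254101 (2002).

[2] I. G. Szendro and J. M. López, *Universal critical behavior of the synchronization transition in delayed chaotic systems*, Phys. Rev. E **71**, 055203(R) (2005).

[3] T. Kissinger, A. Kotowicz, O. Kurz, F. Ginelli and H. Hinrichsen, *Nonequilibrium wetting of finite samples*, arXiv:cond-mat/0503582.

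[4] M. Droz and A. Lipowski, Phys. Rev. E **67**, 056204 (2003).

[5] A. C. Barato, *Nonequilibrium wetting*, arXiv:0908.3068, and references therein.

[6] Y. Tu, G. Grinstein and M. A. Muñoz, Phys. Rev. Lett. **78**, 274 (1997).

[7] T. Jüngling and W. Kinzel, arXiv:1210.3528.

[8] S. R. Dahmen and H. Hinrichsen, arXiv:cond-mat/0703301.

[9] N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[10] J. Moriarty and N. O'Connell, Markov Process. Related Fields **13**, 251 (2007).

[11] F. T. Arecchi, G. Giacomelli, A. Lapucci and R. Meucci, Phys. Rev. A **45**, R4225 (1992).

[12] G. G. Lorentz, Amer. Math. Monthly **60**, 176 (1953).

[13] A. Gerasimov, D. Lebedev and S. Oblezin, arXiv:0907.0299.

[14] N. O'Connell, arXiv:1403.5709; I. Nteka, arXiv:1802.07359.

[15] R. Holley and T. M. Liggett, Ann. Probab. **6**, 198 (1978).

[16] G. R. Moreno Flores, T. Seppäläinen and B. Valkó, Electron. J. Probab. **19** (2014), Theorem 1.1, in the form restated in Sec. 2.1 of Ref. [17].

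[17] B. Landon and P. Sosoe, *Tail bounds for the O'Connell-Yor polymer*, arXiv:2209.12704; the transversal estimate is stated in Sec. 1.2.
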